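\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\hh}{\mathsf{h}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\ip}{\mathbin{\lrcorner}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\var}{\operatorname{var}}

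\title{Moving Frames and Noether's Conservation Laws\\ for Lie Pseudo-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gon\c calves and Mansfield factorized the Noether conservation laws of an invariant Lagrangian into the Adjoint representation of a moving frame, vectors of invariants and a matrix of minors. Their symmetry group is finite-dimensional and acts freely and regularly on jets.

We prove the same factorization for every Lie pseudo-group, near every regular jet of an extremal, with no freeness assumption. Regularity cannot be omitted: in each dimension $p\ge2$ there is a third order Lagrangian for which the factorization fails at all jets of all extremals, even modulo trivial conservation laws. For Lagrangians that are invariant only up to a divergence, we give a necessary and sufficient condition. For a transitive pseudo-group acting locally freely, it says that a Gelfand--Fuks class of the Lagrangian is rigid in the sense of Gelfand, Feigin and Fuks.
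\end{abstract}

\section{Introduction}
Noether's First Theorem attaches a conservation law to each infinitesimal symmetry of a variational problem. One expects the symmetry group to permute these laws through its Adjoint action, so that all of them can be recovered from invariants and a moving frame.

Gon\c calves and Mansfield proved this in \cite{GM1} for actions which fix the independent variables, and in \cite{GM2} for general point transformations. The main theorem of \cite{GM2} writes the laws as
\begin{equation}\label{GM}
\dd\left(\mathcal{A}d(\rho)^{-1}(\boldsymbol\upsilon_1,\dots,\boldsymbol\upsilon_p)\,\mathsf M_{\mathcal J}\,\dd^{p-1}\widehat{\mathbf x}\right)=0,
\end{equation}
where $\rho$ is a moving frame, the $\boldsymbol\upsilon_k$ are vectors of invariants and $\mathsf M_{\mathcal J}$ is a matrix of first minors. Difference and differential-difference versions followed in \cite{MRHP,WH}. These results assume a finite-dimensional group, a free and regular prolonged action, and a strictly invariant Lagrangian. In particular, the particle relabelling symmetry of fluids, which motivates \cite{GM2}, is treated there through a finite-dimensional subgroup.

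In this paper, we determine what happens when each of these hypotheses is removed.
\begin{enumerate}
\item Finite dimension and freeness are not needed. The factorization holds for every Lie pseudo-group near every regular jet of an extremal (Theorem \ref{main}).
\item Strict invariance can be replaced by an exact condition. For divergence symmetries, the factorization holds if and only if the variation of a cohomology class $c(\lambda)$ vanishes (Theorem \ref{div}). For a locally free action, this is a condition in the cohomology of the pseudo-group itself (Theorem \ref{free}).
\item Regularity is needed, even if one only asks for the factorization on generic extremals and modulo trivial laws (Theorem \ref{counter}).
\end{enumerate}

We build on several earlier ideas. For first order Lagrangians, equivariance of the currents under bundle automorphisms is classical \cite{GIMM}. Moving frames for pseudo-groups are due to Olver and Pohjanpelto \cite{OP}, and the invariant variational bicomplex of a frame to Kogan and Olver \cite{KO}. Our homotopy operator adapts those of Anderson \cite{An} and Saunders \cite{Sa}, with invariant differentiation operators in place of a connection on the base. The class $c(\lambda)$, as the obstruction to finding an invariant \emph{Lagrangian}, is known for free actions; see \cite{AP1,TV} for groups and \cite{AP2,Po} for pseudo-groups. The variation map comes from the theory of foliations \cite{GFF}, and related obstructions arise in the gauging of Wess--Zumino terms \cite{FS}. We have not found the three results above in the literature.

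Section \ref{s2} develops the invariant calculus of variations without assuming freeness. Section \ref{s3} contains the results on conservation laws, and Section \ref{s4} applies them to the shallow water equations and to a Lagrangian of Godbillon--Vey type. Two technical lemmas are proved in the Appendix.

\subsection{Motivating example}\label{motiv}
Let the pseudo-group of reparametrizations $\widetilde u=F(u)$ and translations of $(x,t)$ act on functions $u(x,t)$ with $u_x>0$. The quantity $\mu=u_t/u_x$ is invariant. The normalizations $\widetilde u=0$, $\widetilde{u_x}=1$ give $F'=1/u_x$ on the frame. So the frame carries the generator $f(u)\partial_u$ to a vector field whose value at the normalized point is $\eta\,\partial_u$, with $\eta=f(u)/u_x$. Note that $D_t\eta=\mu D_x\eta-\mu_x\eta$.

The Lagrangian $\frac12\mu^2\,\dd x\,\dd t$ has one conservation law for each function $f$:
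$$D_t(\eta\mu)-D_x(\eta\mu^2)=\eta\,(\mu_t-3\mu\mu_x)=0.$$
Each component is the product of $\eta$, which comes from the Adjoint action of the frame, and an invariant. This is the structure (\ref{GM}).

The Lagrangian $(u_{xx}/u_x)\mu_x\,\dd x\,\dd t$ is invariant up to a divergence. Its laws are
$$D_t\big(\eta\{u;x\}\big)-D_x\big(\eta\mu\{u;x\}\big)=\eta\,\mu_{xxx}=0,$$
where $\{u;x\}$ is the Schwarzian derivative, which is not an invariant. We shall see in Section \ref{GV} that no change by trivial laws brings these into the form (\ref{GM}).

\section{Pseudo-groups and invariant calculus of variations}\label{s2}
We first recall frames for pseudo-groups. We then show that invariant differentiation operators exist wherever they are needed, and use them to integrate by parts invariantly.

\subsection{Moving frames and regular jets}
Let $M$ be an open subset of $\mathbb R^p\times\mathbb R^q$, $q\ge1$, with coordinates $(\mathbf x,\mathbf u)$. Let $\pi:J^n\to M$ be the bundle of $n$-jets of graphs, with total derivatives $D_i$. All functions and forms on $J^\infty$ are smooth and of finite order. A statement holds \emph{near} $z\in J^\infty$ if it holds over a neighbourhood of its projection $z^{(n)}\in J^n$ for some $n$.

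Multi-indices are written $K=(k_1,\dots,k_p)$, and $e_i$ is the $i$th unit multi-index. The contact forms $\theta^\alpha_K=\dd u^\alpha_K-\sum_iu^\alpha_{K+e_i}\dd x_i$, of order $|K|$, generate an ideal $\C$. Its powers satisfy $\dd\C^s\subset\C^s$. We write $\C\Omega^j$ for the $j$-forms in $\C$, and $\alpha\equiv\beta$ for $\alpha-\beta\in\C$. A \emph{total vector field} is a combination of the $D_i$ with function coefficients. Prolonged point transformations preserve $\C$, the total vector fields, and the span of the forms $\theta^\alpha=\theta^\alpha_0$.

Let $\G$ be a Lie pseudo-group on $M$, regular and tame in the sense of \cite{OP}. What we use is the following. For large $n$, the $n$-jets of its elements form a Lie groupoid $\G^{(n)}$. The Lie algebroid $\g^{(n)}$ consists of the $n$-jets of the \emph{generators}
$$\vv=\sum_i\xi^i\partial_{x_i}+\sum_\alpha\phi^\alpha\partial_{u^\alpha},$$
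which are the local vector fields whose flows lie in $\G$. Generators are closed under brackets, and we use the same letter for a generator and its prolongation. Every jet close to the identity is the jet of a product of short flows. Hence invariance under the generators is the same as invariance under the transformations close to the identity, and this is what \emph{invariant} will mean.

\begin{definition}
A jet $z\in J^\infty$, with $m=\pi(z)$, is \emph{regular} if, for all large $n$, the generators span a distribution of constant rank near $z^{(n)}$. The action is \emph{locally free} at $z$ if the prolongation map $\g^{(n)}_m\to T_{z^{(n)}}J^n$ is injective for all large $n$.
\end{definition}

Local freeness implies regularity. Regular jets are generic for every pseudo-group, because the rank is locally constant on a dense open subset of each $J^n$. Local freeness, in contrast, can fail on open sets at all orders.

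\begin{example}
Let the symplectic transformations of $\mathbb R^q$, with $q>p$, act on the dependent variables. Given an immersion $\mathbf u(\mathbf x)$, choose a function $\varphi$ which vanishes on its image and has $\dd\varphi\ne0$. The Hamiltonian vector field of $\varphi^2$ vanishes on the image, but its $1$-jet does not. So the action is not locally free at any jet of an immersion. Invariant Lagrangians abound; one is the squared norm of the pulled back symplectic form.
\end{example}

Let $z$ be regular and $n$ large. The orbits foliate a neighbourhood of $z^{(n)}$; choose a cross section $\K$ through $z^{(n)}$. A \emph{frame at $z'$} is a jet $\rho\in\G^{(n)}$, close to the identity and with source $\pi(z')$, such that $\rho\cdot z'\in\K$. Frames exist and can be chosen smoothly in $z'$: compose the flows of generators which form a basis of the orbit directions. The point $\rho\cdot z'$ depends only on the orbit of $z'$, so
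$$I(f)(z')=f(\rho\cdot z')$$
is an invariant for every function $f$ on $J^n$. If the action is locally free, then $\rho$ is unique and is the right moving frame of \cite{OP}. Otherwise the frames make up a partial moving frame \cite{Ar}.

\subsection{Invariant differential operators and forms}
By \emph{invariant differentiation operators} we mean $p$ pointwise independent total vector fields $\D_1,\dots,\D_p$ which commute with all generators. A moving frame supplies them on its whole domain \cite{OP}. So do $p$ invariants $f_j$ with $\det(D_if_j)\ne0$, by Tresse's construction \cite{KL}. At a given regular jet neither may be available, and we use the following lemma, which is proved in the Appendix.

\begin{lemma}\label{rank}
Let $f_1,\dots,f_k$, with $k\le p$, be functions on an open subset of $J^n$ with independent differentials. On each level set of $f=(f_1,\dots,f_k)$ in $J^{n+1}$, the matrix $(D_if_j)$ has rank $k$ on a dense open subset.
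\end{lemma}

\begin{proposition}\label{dich}
Let $z$ be a regular jet. At least one of the following holds.
\begin{enumerate}
\item[(a)] Invariant differentiation operators exist near $z$.
\item[(b)] For all large $n$, the $n$th prolongation of any graph with jet $z$ meets every orbit sufficiently close to $z^{(n)}$.
\end{enumerate}
\end{proposition}

\begin{proof}
The codimension $k_n$ of the orbits near $z^{(n)}$ is nondecreasing for large $n$.

Suppose first that $k_n\ge p$ for some large $n$. Choose independent invariants $f_1,\dots,f_p$ near $z^{(n)}$, and let $r$ be the orbit dimension near $z^{(n+1)}$. Let $\mathcal F\to J^{n+1}$ be the bundle of bases $(E_1,\dots,E_p)$ of the space of total vectors. The generators lift to $\mathcal F$, where they span an involutive distribution of rank at least $r$.

By Lemma \ref{rank}, $\det(D_if_j)\neq0$ on a dense open set. Over this set the $p^2$ functions $E_i(f_j)$ are invariant and are fibre coordinates on $\mathcal F$, so the rank there is exactly $r$. The set where the rank exceeds $r$ is open and misses a dense set, so it is empty. By the Frobenius theorem, $\mathcal F$ is foliated by leaves which project by local diffeomorphisms onto the orbits. Choose a section of $\mathcal F$ over a cross section and extend it along the leaves. This gives (a).

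Otherwise $k_n=k<p$ for all large $n$. Choose independent invariants $f_1,\dots,f_k$ near $z^{(n)}$. Their level sets are the orbits near $z$, at order $n$ and at every higher order. The rank of $(D_if_j)$ is constant along orbits in $J^{n+1}$, so by Lemma \ref{rank} it equals $k$ at $z$. Thus $f$ restricts to a submersion at $z$ on any prolonged graph through $z$, which gives (b).
\end{proof}

For the rest of this subsection, fix invariant differentiation operators on an open set $\mathcal U\subset J^\infty$, and let them act on forms by Lie differentiation. Call a construction \emph{natural} if it commutes with every prolonged point transformation preserving the $\D_i$, and with the Lie derivative along every generator. Put
$$\D^K=\D_1^{k_1}\cdots\D_p^{k_p},\qquad \vartheta^\alpha_K=\D^K\theta^\alpha .$$
The $\vartheta^\alpha_K$ with $|K|\le n$ form a basis of the contact $1$-forms of order at most $n$. Moreover $\D_i\vartheta^\alpha_K-\vartheta^\alpha_{K+e_i}$ has order at most $|K|$. Define operators $S^i$ on contact $1$-forms, linear over functions, by
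\begin{equation}\label{S}
S^i\vartheta^\alpha_K=k_i\,\vartheta^\alpha_{K-e_i}.
\end{equation}
These are versions of the vertical endomorphisms in \cite{Sa}.

\begin{lemma}\label{coframe}
The operators $S^i$ are natural. There are natural, and hence invariant, $1$-forms $\omega^1,\dots,\omega^p$ on $\mathcal U$ with $\omega^i(\D_j)=\delta^i_j$.
\end{lemma}

\begin{proof}
The Leibniz rule $\D^K(f\theta^\alpha)=\sum_{K'\le K}\binom K{K'}(\D^{K-K'}f)\vartheta^\alpha_{K'}$ and the identity $k'_i\binom K{K'}=k_i\binom{K-e_i}{K'-e_i}$ give
$$S^i\D^K\theta=k_i\D^{K-e_i}\theta$$
for \emph{every} contact form $\theta$ of order zero. The transformations and generators in question commute with $\D^K$ and preserve such forms. Hence they commute with $S^i$.

Write $[\D_1,\D_k]=\sum_iA^i_k\D_i$; the $A^i_k$ are invariants. For any $1$-forms with $\omega^i(\D_j)=\delta^i_j$, the forms $\tau^i=\D_1\omega^i+\sum_kA^i_k\omega^k$ are contact forms. Adding contact forms $\eta^i$ to the $\omega^i$ changes $S^1\tau^i$ by
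$$S^1\Big(\D_1\eta^i+\sum_kA^i_k\eta^k\Big).$$
Modulo terms of lower order, this linear operator multiplies the coefficient of $\vartheta^\alpha_K$ in $\eta^i$ by $k_1+1$. It is therefore bijective, by induction on the order. So exactly one choice of the $\omega^i$ satisfies $S^1\tau^i=0$ for all $i$, and by uniqueness it is natural.
\end{proof}

A wedge product of $r$ of the $\omega^i$ and $s$ forms $\vartheta^{\alpha_a}_{K_a}$ has \emph{type} $(r,s)$ and \emph{weight} $\sum_a|K_a|$. The decomposition into types is natural. Extend $S^i$ to a derivation of the exterior algebra which kills functions and the $\omega^j$, and set
$$\hh=\sum_i\D_i\ip S^i,\qquad \Lambda=\dd\hh+\hh\dd .$$
The operator $\hh$ is linear over functions, preserves $s$, and lowers the weight by one.

\begin{definition}
A \emph{family} of forms is a map $\vv\mapsto\beta_\vv=\sum_Av^A\beta_A$ on generators. Here the $\beta_A$ are forms, and the $v^A$ are the components of $\vv$ and their partial derivatives up to some order $N$. We write $j^N\vv$ for the column vector of the $v^A$.
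\end{definition}

\begin{proposition}\label{homotopy}
The operator $\Lambda$ is invertible on $\C\Omega^j$ for $j\le p$. The operator $\HH=\Lambda^{-1}\hh$, defined on $\C\Omega^j$ for $j\le p+1$, is local and natural, preserves $\C^2$, and maps families to families. It satisfies
\begin{equation}\label{hom}
\dd\HH\beta+\HH\dd\beta=\beta\qquad\text{for all }\beta\in\C\Omega^j,\ j\le p .
\end{equation}
\end{proposition}

\begin{proof}
Let $P_j$ be the derivation which kills functions and the $\omega^i$ and has $P_j\vartheta^\alpha_K=\vartheta^\alpha_{K+e_j}$. If $\beta$ has type $(r,s)$ and weight $\nu$, then
$$\dd\beta=\sum_j\omega^j\wedge P_j\beta+(\text{terms of type $(r+1,s)$ and weight}\le\nu)\mod\C^{s+1}.$$
On such forms $[S^i,P_j]=s\,\delta^i_j$ and $\sum_i\D_i\ip(\omega^i\wedge\beta)=(p-r)\beta$. It follows that
$$\Lambda=\Lambda_0+R,\qquad\Lambda_0=\sum_iP_iS^i+s(p-r),$$
where each term of $R\beta$ either has type $(r,s)$ and weight less than $\nu$, or lies in $\C^{s+1}$.

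For each type and weight, $\Lambda_0$ is a constant matrix in the monomial basis. Make the $\omega^i$ and $\vartheta^\alpha_K$ orthogonal, with $|\omega^i|^2=1$ and $|\vartheta^\alpha_K|^2=K!$. Then $S^i$ is the adjoint of $P_i$. Hence $\Lambda_0$ is positive definite when $s\ge1$ and $r<p$, and this covers all of $\C\Omega^j$ for $j\le p$.

Each application of $\Lambda_0^{-1}R$ lowers the weight or raises $s$, and $s\le j$. So the series
$$\Lambda^{-1}=\sum_{k\ge0}(-\Lambda_0^{-1}R)^k\Lambda_0^{-1}$$
terminates on every form. On a family it terminates uniformly in $\vv$, since each stage is again a family and so has bounded weight. This shows that $\HH$ is local, preserves $\C^2$ and maps families to families. Naturality follows from that of $\dd$ and $\hh$. Finally $\Lambda$, and hence $\Lambda^{-1}$, commutes with $\dd$, which gives (\ref{hom}).
\end{proof}

\subsection{Invariant calculus of variations}
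Let $\lambda=L\,\dd^p\mathbf x$ be a Lagrangian of any order. Its Euler--Lagrange form is $\Delta=\sum_\alpha\mathsf E^\alpha(L)\,\theta^\alpha\wedge\dd^p\mathbf x$. Integration by parts gives $\eta\in\C\Omega^p$ with
\begin{equation}\label{ibp}
\dd(\lambda+\eta)=\Delta\mod\C^2 .
\end{equation}
A generator $\vv$ is a \emph{strict symmetry} if $\Lie_\vv\lambda\equiv0$, and a \emph{divergence symmetry} if locally $\Lie_\vv\lambda\equiv\dd\mu$ for some $\mu$. In both cases its flow preserves $\Delta$ modulo $\C^2$ \cite{An,Ol}.

\begin{lemma}\label{null}
Let all generators be divergence symmetries, and let $z$ be a regular jet of an extremal. Then either invariant differentiation operators exist near $z$, or $\Delta=0$ near $z$.
\end{lemma}

\begin{proof}
The zero set of $\Delta$ is a union of orbits and contains the prolonged extremal. In case (b) of Proposition \ref{dich} it therefore contains a neighbourhood of $z$.
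\end{proof}

Where invariant differentiation operators exist, let $\bar\lambda$ be the part of $\lambda$ of type $(p,0)$. The form $\dd\bar\lambda$ lies in $\C$, since it has degree $p+1$. Define
\begin{equation}\label{Theta}
\Theta(\lambda)=\bar\lambda-\HH\dd\bar\lambda,\qquad\Omega(\lambda)=\dd\Theta(\lambda).
\end{equation}

\begin{proposition}\label{cartan}
The map $\lambda\mapsto\Theta(\lambda)$ is linear and natural. We have $\Theta(\lambda)\equiv\lambda$ and $\Omega(\lambda)=\Delta$ modulo $\C^2$. If $\lambda\equiv\dd\mu$, then $\Omega(\lambda)=0$. Consequently $\Theta(\lambda)$ is invariant under strict symmetries in $\G$, and $\Omega(\lambda)$ is invariant under divergence symmetries in $\G$.
\end{proposition}

\begin{proof}
Linearity, naturality and $\Theta(\lambda)\equiv\lambda$ are clear. Let $\bar\Delta$ be the part of $\Delta$ of type $(p,1)$. It has weight zero, so $\HH\bar\Delta=0$. By (\ref{ibp}), $\dd\bar\lambda=\bar\Delta-\dd\eta+\gamma$ for some $\eta\in\C\Omega^p$ and $\gamma\in\C^2$. By (\ref{hom}), $\dd\HH\dd\eta=\dd\eta$. Hence
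$$\Omega(\lambda)=\bar\Delta+\gamma-\dd\HH\gamma=\Delta\mod\C^2 .$$
If $\bar\lambda=\dd\mu-\eta$ with $\eta\in\C\Omega^p$, then (\ref{hom}) gives $\Theta(\lambda)=\dd\mu-\dd\HH\eta$, which is closed. The last sentence follows from $\Lie_\vv\Theta(\lambda)=\Theta(\Lie_\vv\lambda)$.
\end{proof}

\section{Structure of Noether's conservation laws}\label{s3}
Let $Q^\alpha=\phi^\alpha-\sum_i\xi^iu^\alpha_i$ be the characteristic of $\vv$. A \emph{Noether current} for $\vv$ is a $(p-1)$-form $J_\vv$ with
\begin{equation}\label{noether}
\dd J_\vv\equiv-\vv\ip\Delta\equiv-\sum_\alpha Q^\alpha\mathsf E^\alpha(L)\,\dd^p\mathbf x .
\end{equation}
This is an identity on jet space. On extremals it gives the conservation law $\dd J_\vv=0$.

\subsection{The pseudo-group action on the conservation laws}
A family $\beta$ is \emph{equivariant} if
\begin{equation}\label{equiv}
\Lie_\ww\beta_\vv=\beta_{[\ww,\vv]}
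\end{equation}
for all generators $\vv,\ww$. Integrating along flows, this is the same as $g^*\beta_{g_*\vv}=\beta_\vv$ for $g$ close to the identity. For currents we require these equations only modulo $\C$.

The Adjoint action of $g\in\G$ is the linear map $\Ad(g):j^N\vv\mapsto j^N(g_*\vv)$, from jets at a point to jets at its image. It depends only on the $(N+1)$-jet of $g$. As in \cite{GM2}, let $\mathcal J=(D_j\widetilde{x_i})|_{g=\rho}$, let $\mathsf M_{\mathcal J}$ be its matrix of first minors, and let $\dd^{p-1}\widehat{\mathbf x}$ be the column with entries $\dd x_1\cdots\widehat{\dd x_k}\cdots\dd x_p$.

\begin{lemma}\label{frameform}
Near a regular jet, a family $J$ of $(p-1)$-forms is equivariant modulo $\C$ if and only if, for frames of large order, there are vectors of invariants $\boldsymbol\upsilon_1,\dots,\boldsymbol\upsilon_p$ such that
\begin{equation}\label{form}
J_\vv\equiv\big(\Ad(\rho)\,j^N\vv\big)^T(\boldsymbol\upsilon_1,\dots,\boldsymbol\upsilon_p)\,\mathsf M_{\mathcal J}\,\dd^{p-1}\widehat{\mathbf x}
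\end{equation}
at each point and for every frame $\rho$ at that point.
\end{lemma}

\begin{proof}
Write $J_\vv\equiv(j^N\vv)^T(\mathbf c_1,\dots,\mathbf c_p)\,\dd^{p-1}\widehat{\mathbf x}$, with the vectors $\mathbf c_k$ defined on $J^n$ for some large $n>N$. Let $g$ have jet $\rho$ at $\pi(z')$. At $z'$ we have $g^*\dd^{p-1}\widehat{\mathbf x}\equiv\mathsf M_{\mathcal J}\,\dd^{p-1}\widehat{\mathbf x}$. So the equation $J_\vv\equiv g^*J_{g_*\vv}$ at $z'$ is (\ref{form}) with $\boldsymbol\upsilon_k=I(\mathbf c_k)$.

Conversely, if $\rho$ is a frame at $z'$ and $g$ is close to the identity, then $\rho g^{-1}$ is a frame at $g\cdot z'$. Apply (\ref{form}) to $g_*\vv$ at $g\cdot z'$ and pull back by $g$. The chain rule gives $g^*J_{g_*\vv}\equiv J_\vv$.
\end{proof}

For a Lie group, let $\vv$ run through a basis of the Lie algebra. Then (\ref{form}) becomes the expression in (\ref{GM}), since the matrix $\mathcal Ad$ of \cite{GM2} is the inverse transpose of the matrix of $\vv\mapsto g_*\vv$.

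\subsection{Invariant Lagrangians}
\begin{theorem}\label{main}
Let $\G$ be a Lie pseudo-group, of finite or infinite dimension, of strict symmetries of a Lagrangian $\lambda$ of any order.
\begin{enumerate}
\item[(i)] On every open set carrying invariant differentiation operators, $J_\vv=\vv\ip\Theta(\lambda)$ is an equivariant family of Noether currents. It is equivariant under every $g\in\G$ which preserves the operators and preserves $\lambda$ modulo $\C$. This applies on the whole domain of any moving frame.
\item[(ii)] Near every regular jet of an extremal, whether or not the action is locally free, Noether's conservation laws can be written as
$$\dd\Big(\big(\Ad(\rho)\,j^N\vv\big)^T(\boldsymbol\upsilon_1,\dots,\boldsymbol\upsilon_p)\,\mathsf M_{\mathcal J}\,\dd^{p-1}\widehat{\mathbf x}\Big)=0 .$$
The $\boldsymbol\upsilon_k$ are vectors of invariants which do not depend on $\vv$, and the form in brackets satisfies (\ref{noether}).
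\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition \ref{cartan}, $\Theta=\Theta(\lambda)$ is invariant. Cartan's formula gives
$$\dd(\vv\ip\Theta)=-\vv\ip\Omega(\lambda)\equiv-\vv\ip\Delta,$$
because $\vv\ip\C^2\subset\C$. Also $\Lie_\ww(\vv\ip\Theta)=[\ww,\vv]\ip\Theta$. For $g$ as in the statement, naturality gives $g^*\Theta=\Theta$, and so $g^*(g_*\vv\ip\Theta)=\vv\ip\Theta$. This proves (i).

For (ii), apply Lemma \ref{null}. If invariant differentiation operators exist, use (i) and Lemma \ref{frameform}. Otherwise $\Delta=0$ near the jet, and we take $\boldsymbol\upsilon_k=0$.
\end{proof}

The proof also computes the vectors of invariants. Write
$$\Theta(\lambda)=\lambda+\sum_{\alpha,K,k}C^\alpha_{K,k}\,\theta^\alpha_K\wedge(D_k\ip\dd^p\mathbf x)\mod\C^2,$$
and let $\mathbf q^\alpha_K$ and $\Xi_k$ be the vectors of coefficients of $j^N\vv$ in $D_KQ^\alpha$ and in $\xi^k$. Then
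$$\boldsymbol\upsilon_k=(-1)^{k-1}I\Big(\sum_{\alpha,K}C^\alpha_{K,k}\,\mathbf q^\alpha_K+L\,\Xi_k\Big),$$
which extends the formula in \cite{GM2}.

\subsection{Divergence symmetries}
Let $\A^j(J)$ be the space of germs at $z$ of invariant $j$-forms, and let $\B^j(J)$ be the space of germs of equivariant families of $j$-forms. Both are complexes under $\dd$. The \emph{variation}
$$\var:\A^{j+1}(J)\to\B^j(J),\qquad(\var\beta)_\vv=\vv\ip\beta,$$
anticommutes with $\dd$, and so passes to cohomology.

\begin{theorem}\label{div}
Let the generators of $\G$ be divergence symmetries of $\lambda$, and suppose that invariant differentiation operators exist near $z$. Let $c(\lambda)\in H^{p+1}(\A(J))$ be the class of $\Omega(\lambda)$.
\begin{enumerate}
\item[(i)] If $\Theta'\equiv\lambda$ and $\dd\Theta'$ is invariant, then $c(\lambda)=[\dd\Theta']$. In particular $c(\lambda)$ does not depend on the operators. Every class arises from some $\lambda$. The class vanishes if and only if $\lambda$ is, near $z$, a strictly invariant Lagrangian plus a divergence.
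\item[(ii)] There is an equivariant family of Noether currents near $z$ if and only if
$$\var c(\lambda)=0\quad\text{in }H^p(\B(J)).$$
At a regular jet, this is therefore the exact condition for Noether currents of the form (\ref{form}) to exist.
\end{enumerate}
\end{theorem}

By Lemma \ref{null}, the hypothesis on the operators holds at every regular jet of an extremal, except where $\Delta$ vanishes identically. There the zero currents will do.

\begin{proof}
Write $\Theta=\Theta(\lambda)$ and $\Omega=\Omega(\lambda)$.

(i) The form $\eta=\Theta'-\Theta$ lies in $\C\Omega^p$, and $\dd\eta$ is invariant. By (\ref{hom}), $\dd\eta=\dd(\HH\dd\eta)$, and $\HH\dd\eta$ is invariant. So $[\dd\Theta']=[\Omega]$.

Any closed invariant $(p+1)$-form is locally $\dd\Theta'$ for some $\Theta'$. Each $\Lie_\vv\Theta'$ is closed, so the generators are divergence symmetries of the Lagrangian $\lambda\equiv\Theta'$. This realizes the given class.

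If $\lambda\equiv\lambda'+\dd\mu$ with $\lambda'$ strictly invariant, then $\Omega=\dd\Theta(\lambda')$ and $c(\lambda)=0$. Conversely, if $\Omega=\dd\Theta''$ with $\Theta''$ invariant, then $\Theta-\Theta''$ is locally exact, and $\lambda\equiv\Theta''+\dd\mu$.

(ii) If $\var\Omega=-\dd J$ with $J\in\B^{p-1}(J)$, then $J$ satisfies (\ref{noether}).

Conversely, let $J$ be a family of Noether currents which is equivariant modulo $\C$. Replacing $J$ by its part of type $(p-1,0)$, we may assume that (\ref{equiv}) holds exactly. The family
$$\beta_\vv=\vv\ip\Omega+\dd J_\vv$$
is closed and equivariant, and it lies in $\C\Omega^p$ by (\ref{noether}). By Proposition \ref{homotopy}, $\HH\beta$ is an equivariant family with $\dd\HH\beta=\beta$. Hence $\var\Omega=\dd(\HH\beta-J)$.
\end{proof}

We next show that, for locally free actions, the obstruction lies in a space which depends only on $\G$. The pseudo-group acts on $\G^{(n)}$ by left composition, and the target map $\G^{(n)}\to M$ is equivariant. Define $\A(\G)$ and $\B(\G)$ as before, using germs at the identity jet $1_m$, $m=\pi(z)$, and taking the union over $n$. Choose a local section $\sigma:M\to J^\infty$ with $\sigma(m)=z$, and put
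$$\varepsilon:\G^{(n)}\to J^n,\qquad\varepsilon(g)=g\cdot\sigma(\text{source of }g).$$
Let $\widehat\g=\varprojlim\g^{(n)}_m$ be the Lie algebra of Taylor series of generators. Its Gelfand--Fuks cohomology is computed from the cochains which depend on finite jets. Gelfand, Feigin and Fuks \cite{GFF} studied the map
\begin{equation}\label{gff}
\var:H^{j+1}(\widehat\g)\to H^j(\widehat\g,\widehat\g^*),\qquad(\var c)(\ww_1,\dots,\ww_j)(\vv)=c(\vv,\ww_1,\dots,\ww_j),
\end{equation}
for the algebra of all formal vector fields. The classes in its kernel are called \emph{rigid}.

We also wish to allow trivial conservation laws. Let $\R\subset J^\infty$ be defined by the Euler--Lagrange equations and all their total derivatives. Two $(p-1)$-forms are \emph{equivalent} if, on $\R$, their difference is locally congruent modulo $\C$ to a closed form. This covers trivial laws of both kinds. Any two Noether currents for $\vv$ are equivalent, by the local exactness of the variational bicomplex \cite{An}.

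\begin{definition}
The laws are \emph{weakly equivariant} near $z\in\R$ if there is a family $J$ such that each $J_\vv$ is equivalent to a Noether current for $\vv$, and $\Lie_\ww J_\vv\equiv J_{[\ww,\vv]}$ on $\R$. The Euler--Lagrange system is \emph{normal} at $z$ if it has order $\ell\ge1$ and its principal symbol of order $\ell$ at $z$ is invertible for some covector.
\end{definition}

\begin{lemma}\label{onshell}
Under the hypotheses of Theorem \ref{div}, let the system be normal at $z\in\R$. Near $z$, $\R$ is a manifold and $\R\to M$ is a submersion. There is a local operator $\HH_\R:\C\Omega^p(\R)\to\C\Omega^{p-1}(\R)$ which commutes with the generators, maps families to families, and satisfies $\dd\HH_\R\dd\gamma=\dd\gamma$ for all $\gamma\in\C\Omega^{p-1}(\R)$.
\end{lemma}

This is an equivariant form of a standard vanishing theorem for such systems (see \cite{Ts}). Its proof is in the Appendix.

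\begin{theorem}\label{free}
Let the generators of $\G$ be divergence symmetries of $\lambda$, and let the action be locally free at $z$.
\begin{enumerate}
\item[(i)] The map $\varepsilon^*$ induces isomorphisms $H(\A(J))\cong H(\A(\G))$ and $H(\B(J))\cong H(\B(\G))$ which commute with $\var$.
\item[(ii)] If $\G$ is transitive near $m$, these spaces are $H(\widehat\g)$ and $H(\widehat\g,\widehat\g^*)$, and $\var$ is the map (\ref{gff}). The class $c(\lambda)$ is represented by the cocycle $\Omega(\lambda)(\vv_0,\dots,\vv_p)|_z$. Noether currents of the form (\ref{form}) exist near $z$ if and only if this class is rigid.
\item[(iii)] If $z\in\R$ and the system is normal at $z$, then the laws are weakly equivariant near $z$ if and only if $\var c(\lambda)=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Call a map between two of the spaces $J^n$, $\G^{(n)}$ \emph{good} if it preserves base points, commutes with the projections to $M$, and is equivariant. Good maps induce chain maps on $\A$ and $\B$ which commute with $\var$. A smooth homotopy $F$ through good maps gives the chain homotopy $\beta\mapsto\int_0^1\partial_t\ip F^*\beta\,\dd t$ on both complexes. Indeed, this operator commutes with the generators and with multiplication by the functions $v^A$, which come from $M$.

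(i) Fix a large $n$. By local freeness, the map $(g,k)\mapsto g\cdot k$, for $k\in\K$ and $g\in\G^{(n)}$ with source $\pi(k)$, is a local diffeomorphism at $(1_m,z^{(n)})$. Let $\varrho(g\cdot k)=g$ be the left moving frame. Both $\varrho$ and $\varepsilon$ are good. The maps
$$g\cdot k\mapsto g\cdot\big((1-t)\,\sigma(\pi(k))+t\,k\big),$$
with the convex combination taken in jet coordinates, form a good homotopy from $\varepsilon\varrho$ to the identity.

For $m'$ near $m$, the jet $b_0(m')=\varrho(\sigma(m'))$ has target $m'$, and $b_0(m)=1_m$. The target map is a submersion. So we can join $b_0(m')$ to $b_1(m')=1_{m'}$ through jets $b_t(m')$ with target $m'$, smoothly in $m'$ and with $b_t(m)=1_m$. Then
\begin{equation}\label{bt}
g\mapsto g\circ b_t(\text{source of }g)
\end{equation}
is a good homotopy from $\varrho\varepsilon$ to the identity. Thus $\varepsilon^*$ is an isomorphism in cohomology at each large order. The maps $\varepsilon$ are compatible with the jet projections, so the same holds for the union over $n$.

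(ii) By transitivity, we can instead choose $b_0(m')$ with source $m$ and target $m'$. Then (\ref{bt}) retracts $\G^{(n)}$, through good maps, onto the manifold $\G^{(n)}_m$ of jets with source $m$. On this manifold the generators span the tangent spaces, and the tangent space at $1_m$ is $\g^{(n)}_m$.

An invariant form or equivariant family on $\G^{(n)}_m$ is therefore determined by its value at $1_m$, which is a cochain of $\widehat\g$. Conversely, a cochain depending on finite jets extends to $\G^{(n)}_m$, for large $n$, by applying $\Ad(g)^{-1}$ to all its arguments. For an equivariant family $\beta$, equation (\ref{equiv}) and the formula for the exterior derivative give
\begin{align*}
\dd\beta_\vv(\ww_0,\dots,\ww_j)={}&\sum_a(-1)^a\beta_{[\ww_a,\vv]}(\dots,\widehat{\ww_a},\dots)\\
&-\sum_{a<b}(-1)^{a+b}\beta_\vv([\ww_a,\ww_b],\dots,\widehat{\ww_a},\dots,\widehat{\ww_b},\dots).
\end{align*}
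This is minus the Chevalley--Eilenberg differential with coadjoint coefficients. For invariant forms the first sum is absent. On $\G^{(n)}_m$ the map $\varepsilon$ is the orbit map of $z$, which identifies the cocycle. Now apply Theorem \ref{div}.

(iii) Sufficiency follows from Theorem \ref{div}. For necessity, let $J$ be a weakly equivariant family, and replace it by its part of type $(p-1,0)$. Then
$$\beta_\vv=\vv\ip\Omega(\lambda)+\dd J_\vv$$
is an equivariant family on $\R$. For each $\vv$, the closed form $-\vv\ip\Omega(\lambda)$ has local primitives. These are Noether currents, so they are equivalent to $J_\vv$. Hence, locally on $\R$, $\beta_\vv=\dd\gamma_\vv$ with $\gamma_\vv\in\C\Omega^{p-1}(\R)$. Lemma \ref{onshell} gives
$$\var\Omega(\lambda)=\dd(\HH_\R\beta-J)\quad\text{on }\R,$$
with an equivariant primitive. Choose $\sigma$ with values in $\R$. Since $\R$ is invariant, $\varepsilon$ maps into $\R$. Thus $\varepsilon^*\var c(\lambda)=0$, and (i) completes the proof.
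\end{proof}

\begin{remark}
In the locally free case, the failure of (\ref{form}) is confined to one term, which depends only on the frame and the class. Let $\gamma\in\A^{p+1}(\G)$ represent $\varepsilon^*c(\lambda)$, and choose forms $B_\vv$ with $\dd B_\vv=-\vv\ip\gamma$. Then $\Omega(\lambda)=\dd\Theta''+\varrho^*\gamma$ with $\Theta''$ invariant. So $\vv\ip\Theta''+\varrho^*B_\vv$ is a Noether current, and its first term has the form (\ref{form}).

The condition $\var c(\lambda)=0$ is strictly weaker than $c(\lambda)=0$. For example, the Cartan $3$-cocycle of a semisimple Lie algebra is not exact, but its variation is the coboundary of the Killing form.
\end{remark}

\subsection{Singular jets}
One might hope that Theorem \ref{main} holds without regularity, at least at generic points of $\R$ and modulo trivial laws. We now show that it does not.

Let $p\ge2$. Take as dependent variables a function $w$ and the symmetric coefficients of an operator
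$$U=u^i\partial_i+u^{ij}\partial_i\partial_j+u^{ijk}\partial_i\partial_j\partial_k$$
from functions to densities, with summation over repeated indices. Put
\begin{equation}\label{bad}
T^i=u^i-D_ju^{ij}+D_jD_ku^{ijk},\qquad L=w\,D_iT^i=-w\,U^\dagger(1),
\end{equation}
where $U^\dagger$ is the formal adjoint. The extremals are the pairs with $w$ constant and $U^\dagger(1)=0$. The following point transformations are strict symmetries:
\begin{itemize}
\item[-] the orientation preserving changes of the independent variables;
\item[-] the scalings $(w,U)\mapsto(e^{-t}w,e^tU)$, whose generator we call $\mathbf s$;
\item[-] the translations $U\mapsto U+\Phi$, where $\Phi$ is a fixed operator of the same kind with $\Phi^\dagger(1)=0$.
\end{itemize}
Let $\G$ be the Lie pseudo-group which they generate.

\begin{theorem}\label{counter}
For the third order Lagrangian (\ref{bad}) and the pseudo-group $\G$, there is no jet of an extremal near which the laws are weakly equivariant. At the jet of $(w,U)=(1,0)$ at the origin, weak equivariance already fails for the finite-dimensional algebra spanned by
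$$\mathbf s,\quad\partial_1,\dots,\partial_p,\quad x_i\partial_i,\quad x_1\partial_2,\quad x_1^2\partial_2,\quad x_1^3\partial_2 .$$
\end{theorem}

\begin{proof}
Suppose that a weakly equivariant family exists near a jet of an extremal $(w_0,U_0)$. Since this is an open condition, we may assume that $w_0\ne0$. Transporting the family by an element of $\G$, we may also assume that $U_0=0$ and that the jet is at the origin. From now on we use only the listed generators.

\smallskip\noindent\textbf{Step 1: linearization.}
For $\mathbf s$, the right-hand side of (\ref{noether}) is $\big(wD_iT^i+U(w)\big)\dd^p\mathbf x$, and
$$wD_iT^i+U(w)=D_i\Big(wT^i+w_j(u^{ij}-D_ku^{ijk})+w_{jk}u^{ijk}\Big).$$
So on $\R$ we have $J_{\mathbf s}\equiv wT+\dd K$ for some $(p-2)$-form $K$, where $T=T^i\,\partial_i\ip\dd^p\mathbf x$. The generator $\mathbf s$ commutes with the vector fields $Y$ on the base. Hence $J_{\mathbf s}$ is invariant under them on $\R$, modulo $\C$.

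Call $U$ a solution if $U^\dagger(1)=0$. Evaluate $J_{\mathbf s}/w_0$ on the extremal $(w_0,\epsilon U)$ and differentiate at $\epsilon=0$. On a neighbourhood of the origin we obtain linear differential operators $A$ and $K'$ such that, for all solutions $U$,
\begin{equation}\label{AT}
A(U)=T(U)+\dd K'(U),\qquad A(\Lie_YU)=\Lie_YA(U).
\end{equation}
Here $\Lie_YU=[Y,U]+(\operatorname{div}Y)\,U$.

\smallskip\noindent\textbf{Step 2: homogeneity.}
Say that $U$ has degree $e$ if its coefficients of order $k$ are homogeneous polynomials of degree $e+k-1$. For the Euler field $Y=x_i\partial_i$ we then have $\Lie_YU=(e+p-1)U$. By (\ref{AT}), if $U$ is a solution, the coefficients of $A(U)$ are smooth and homogeneous of degree $e$. Thus $A(U)=0$ if $e<0$, and $A(U)$ vanishes at the origin if $e>0$.

The solutions $\partial_1^3$, $x_1\partial_1^3$ and $\partial_1^2$ have negative degree, so $A$ kills them. By (\ref{AT}), it also kills the commutators
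\begin{align*}
U_1&=[\partial_1^3,\,x_1^3\partial_2]=9x_1^2\partial_1^2\partial_2+18x_1\partial_1\partial_2+6\partial_2,\\
U_2&=[x_1\partial_1^3,\,x_1^2\partial_2]=6x_1^2\partial_1^2\partial_2+6x_1\partial_1\partial_2,\\
U_3&=[\partial_1^2,\,x_1^2\partial_2]=4x_1\partial_1\partial_2+2\partial_2 .
\end{align*}
Since $4U_1-6U_2-9U_3=6\,\partial_2$, we get $A(\partial_2)=0$.

\smallskip\noindent\textbf{Step 3: the contradiction.}
If $\varphi$ is a smooth function independent of $x_2$, then $\varphi\partial_2$ is a solution. The operator $A$ has finite order, so Step 2 and Taylor expansion show that $A(\varphi\partial_2)$ vanishes at the origin. The same argument applies at each nearby point, using the Euler field centred there. Hence $A(\varphi\partial_2)=0$, that is,
$$\varphi\;\partial_2\ip\dd^p\mathbf x=-\dd K'(\varphi\partial_2).$$
Choose $\varphi\ge0$, not identically zero, whose support meets the hyperplane $x_2=0$ inside a small disc about the origin. The left-hand side has a nonzero integral over that disc. The right-hand side has integral zero, by Stokes' theorem.
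\end{proof}

\begin{remark}
Among fibre-preserving pseudo-groups, the values $p=2$ and order three are the least possible. If $p=1$ or the order is at most two, the Poincar\'e--Cartan form is independent of the fibred coordinates (see \cite{Sa}). Contracting it with $\vv$ then gives equivariant currents at all jets.

It is known that no such coordinate-independent form exists in order three \cite{HK}. Theorem \ref{counter} shows that the defect persists for a single Lagrangian, for its own symmetries, and modulo trivial laws. It also shows that the covariance theorem in \S3.1 of \cite{GM2}, stated there for all orders and all actions, needs an additional hypothesis. The main theorem of \cite{GM2} assumes a moving frame, and is recovered by Theorem \ref{main}.
\end{remark}

\section{Two variational problems with infinite-dimensional symmetry}\label{s4}
The first problem is strictly invariant. The second has a class which is not rigid.

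\subsection{The shallow water equations}
Let $(a,b)$ be particle labels, let $(x,y)$ be the particle position, and let $h=1/(x_ay_b-x_by_a)$ be the depth. With constants $f$ and $g$, take
$$L=\tfrac12(\dot x^2+\dot y^2)+\tfrac12f(x\dot y-y\dot x)-\tfrac12gh .$$
It is strictly invariant under all area preserving relabellings. Their generators are $\xi\partial_a+\eta\partial_b$, with $(\xi,\eta)=(-\psi_b,\psi_a)$ for an arbitrary function $\psi(a,b)$.

The normalizations $\widetilde a=\widetilde b=0$, $\widetilde{x_a}=1$, $\widetilde{x_b}=\widetilde{y_a}=0$ fix the frame to first order. The part of order zero of $\Ad(\rho)j^N\vv$ is
$$\widetilde\xi=x_a\xi+x_b\eta,\qquad\widetilde\eta=h(y_a\xi+y_b\eta).$$
The quantities $F=L-\frac12gh$, $m_1=\dot x-\frac12fy$ and $m_2=\dot y+\frac12fx$ are invariants. The usual current of a first order Lagrangian is
$$J=F\,(\xi\,\dd b-\eta\,\dd a)\wedge\dd t-\big(m_1\widetilde\xi+m_2\widetilde\eta/h\big)\,\dd a\wedge\dd b .$$
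In the form (\ref{form}), it reads
$$J=\begin{pmatrix}\widetilde\xi&\widetilde\eta\end{pmatrix}
\begin{pmatrix}F&0&-m_1\\0&-F&-m_2/h\end{pmatrix}
\begin{pmatrix}hy_b&hy_a&0\\x_b&x_a&0\\0&0&1\end{pmatrix}
\begin{pmatrix}\dd b\,\dd t\\\dd a\,\dd t\\\dd a\,\dd b\end{pmatrix}.$$
Thus one $2\times3$ matrix of invariants gives the laws for all functions $\psi$. The $\mathrm{SL}(2)$ laws of \cite{GM2} correspond to quadratic $\psi$.

Equivalently, $J=-\dd\psi\wedge\alpha$, with $\alpha=F\dd t+m_1(x_a\dd a+x_b\dd b)+m_2(y_a\dd a+y_b\dd b)$. On an extremal, the laws say that $\dd\alpha$ is a multiple of $\dd a\wedge\dd b$. As $\dd\alpha$ is closed, the multiple is independent of $t$. It is the potential vorticity $(\partial\dot y/\partial x-\partial\dot x/\partial y+f)/h$, so we recover its classical conservation.

\subsection{A Lagrangian of Godbillon--Vey type}\label{GV}
We return to the second Lagrangian of Section \ref{motiv}, which is a form of the geometric action of two-dimensional gravity \cite{AS}. The pseudo-group is transitive, and it is locally free where $u_x\neq0$. We have
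$$\lambda=\frac{u_{xx}}{u_x}\,\mu_x\,\dd x\wedge\dd t\equiv\Theta'=\frac{u_{xx}}{u_x^3}\,\dd u\wedge\dd u_x,\qquad
\dd\Theta'=\frac{\dd u\wedge\dd u_x\wedge\dd u_{xx}}{u_x^3}.$$
The form $\dd\Theta'$ is invariant, so it represents $c(\lambda)$. On the generators $f(u)\partial_u$ it gives the Wronskian, which is the Godbillon--Vey cocycle $c$. This class is known not to be rigid \cite{GFF}, and we can check this directly.

Shift $u$ so that it vanishes at the given jet, and put $\mathbf e_i=u^{i+1}\partial_u$. Then $[\mathbf e_i,\mathbf e_j]=(j-i)\mathbf e_{i+j}$ and $c(\mathbf e_{-1},\mathbf e_0,\mathbf e_1)=2$. If $\var c$ were the coboundary of a cochain $b$, the numbers $b_{i,j}=b(\mathbf e_i)(\mathbf e_j)$ would satisfy
$$c(\mathbf e_k,\mathbf e_i,\mathbf e_j)=(k-j)\,b_{i,j+k}-(k-i)\,b_{j,i+k}-(j-i)\,b_{i+j,k}.$$
The triples $(i,j,k)=(-1,0,1)$, $(-1,1,0)$ and $(-1,2,-1)$ give, in turn,
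$$b_{0,0}=-1,\qquad b_{-1,1}+b_{1,-1}=4,\qquad b_{-1,1}+b_{1,-1}=0,$$
which is impossible.

The Euler--Lagrange expression is $2\mu_{xxx}/u_x$. It is scalar, with nonzero principal symbol, so it is normal. By Theorem \ref{free}, the laws cannot be put in the form (\ref{form}) near any jet of an extremal, even modulo trivial laws.

\section{Conclusion}
The structure found in \cite{GM2} depends on neither finite dimension nor freeness. For an invariant Lagrangian it holds near every regular jet of an extremal, and Theorem \ref{counter} shows that regularity cannot be dropped. For divergence symmetries it holds exactly when $\var c(\lambda)=0$.

Apart from Theorem \ref{main}(i), these statements are local. Two refinements of the divergence criterion have been proved only under extra hypotheses. Its reduction to the cohomology of the pseudo-group uses local freeness. Its necessity modulo trivial laws uses both local freeness and normality. Theorems \ref{main} and \ref{div} use neither.

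\appendix
\section{Appendix}
We prove here the two lemmas whose proofs were postponed.

\begin{proof}[Proof of Lemma \ref{rank}]
Suppose that the lemma fails. Then the rank is constant and less than $k$ on some nonempty open subset $Z$ of a level set. Since $k\le p$, after shrinking $Z$ there is a nowhere zero total vector field $V$ with $Vf_j=0$ on $Z$. Also, the contact forms in the span of the $\dd f_j$ form a nonzero vector bundle over $Z$. Let $\nu$ be the largest order of its elements. Choose a local section $\theta$ which has order $\nu$ at some point, and extend it off $Z$ as a contact form of order $\nu$.

Locally, the functions vanishing on $Z$ form the ideal generated by the functions $f_j-\mathrm{const}$, and $Vf_j$ lies in this ideal. So $V$ preserves the ideal, and $\dd(Vf_j)$ lies in the span of the $\dd f_i$ along $Z$. It follows that $\Lie_V\theta$ also lies in this span along $Z$.

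But $\Lie_V\theta$ is a contact form. Its leading symbol is the product of the leading symbol of $\theta$ with the nonzero linear symbol of $V$. It therefore has order $\nu+1$ at the chosen point, contradicting the choice of $\nu$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{onshell}]
After a constant linear change of the $\D_i$, we may assume that the symbol is invertible at the covector $\omega^p$. Along $\R$, the forms $\dd(\D^K\mathsf E^\alpha(L))$ are contact forms. The relations $\dd(\D^K\mathsf E^\alpha(L))=0$ can be solved for the $\vartheta^\beta_{K+\ell e_p}$, in terms of forms of lower order and forms of the same order with a smaller last index.

These relations are triangular, and hence independent. So $\R$ is a manifold near $z$, and the $\vartheta^\alpha_K$ with $k_p<\ell$ form a basis of its contact $1$-forms, compatibly with order. Since $\ell\ge1$, the map $\R\to M$ is a submersion. The generators and the $\D_i$ are tangent to $\R$.

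For $i<p$, define $S^i$ and $P_i$ on this basis by the same formulae as before. The Leibniz argument of Lemma \ref{coframe} involves only multi-indices $K'\le K$, so it still shows that the $S^i$ commute with the generators. Put
$$\hh_\R=\sum_{i<p}\D_i\ip S^i,\qquad\Lambda_\R=\dd\hh_\R+\hh_\R\dd .$$
The calculation in Proposition \ref{homotopy} gives $\Lambda_\R=\Lambda_0+R$, now with
$$\Lambda_0=\sum_{i<p}P_iS^i+s(p-1-r'),$$
where $r'$ is the number of factors $\omega^i$ with $i<p$.

The remainder $R$ has one new kind of term, which comes from $\omega^p\wedge\D_p$. Such a term does not raise the weight, and it inserts a factor $\omega^p$. So each term of $R$ raises $s$, or lowers the weight, or keeps both and inserts $\omega^p$. The series for $\Lambda_\R^{-1}$ therefore terminates as before.

On $\C\Omega^j(\R)$ with $j\le p-1$ we have $r'\le p-2$, so $\Lambda_0$ is positive definite. Hence $\HH_\R=\Lambda_\R^{-1}\hh_\R$ satisfies $\dd\HH_\R\gamma+\HH_\R\dd\gamma=\gamma$ for $\gamma\in\C\Omega^{p-1}(\R)$. Applying $\dd$ gives the required identity, and the other properties follow as in Proposition \ref{homotopy}.
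\end{proof}

\end{document}
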